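\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{Convergence Analysis of the Optimality Criteria Method for Topology Optimization: The Sharp Damping Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimality criteria (OC) method has been a standard solver for density-based topology optimization since the 1980s, and it is still regarded as a heuristic. We determine when it converges on the nonconvex SIMP compliance problem with penalization power $p>1$. With box constraints and any absolute move limit, the method converges on all instances without stress-free design variables if and only if its damping exponent satisfies $\eta\le 1/p$. In this range the compliance decreases monotonically and the whole sequence of designs converges to a KKT point, with no line search and for any nonnegative density filter. For every $\eta>1/p$, including the usual choice $\eta=1/2$ at $p=3$, there is a plane truss on which the method has an attracting cycle. We also show that a relative move limit can restore global convergence if and only if $\eta<2/(p+1)$.
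\end{abstract}

\noindent{\bf AMS(MOS) Subject Classifications:} 65K10, 74P15, 90C26.

\section{Introduction}

Consider the minimum compliance problem in $n$ density variables,
\begin{equation}\label{eq:problem}
\begin{split}
\min&\quad c(x):=\operatorname{tr}\big(F^TK(x)^{-1}F\big)\\
{\rm s.t.}&\quad x\in X:=\{x\in[l,1]^n\mid v^Tx=V\},
\end{split}
\end{equation}
where the stiffness matrix follows the SIMP power law \cite{Bendsoe89,BS},
\begin{equation}\label{eq:K}
K(x)=\bar K+\sum_{i}(Hx)_i^{\,p}\,K_i,\qquad p\ge 1 .
\end{equation}
The columns of $F$ are the load cases. The finitely many element matrices $K_i$ and the fixed part $\bar K$ are symmetric positive semidefinite; $\bar K$ accounts for passive members and for the small stiffness assigned to void. The matrix $H$ is entrywise nonnegative and has no zero row. It may be the identity, a density filter \cite{Bourdin}, or a matrix that links several elements to one variable. The weights $v_e$ are positive, $0\le l<1$, and $l\,v^T\one<V<v^T\one$. We write $g(x):=-\nabla c(x)\ge0$.

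The optimality criteria (OC) method for \eqref{eq:problem} rescales each density by a power of its sensitivity. Its parameters are a \emph{damping exponent} $\eta>0$, an \emph{absolute move limit} $m\in(0,\infty]$, and \emph{relative move limits} $r\in[0,1)$ and $R\in(1,\infty]$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\smallskip
\centerline{\bf Algorithm 1. The OC Method for Problem \eqref{eq:problem}}
\smallskip
Start from $x^0\in X$ with positive entries. Given $x^t$, form the intervals
\[
J_e^t=\big[\max\{l,\;x_e^t-m,\;rx_e^t\},\ \min\{1,\;x_e^t+m,\;Rx_e^t\}\big].
\]
For each $e$, set
\begin{equation}\label{eq:update}
x_e^{t+1}=\operatorname{proj}_{J_e^t}\big[x_e^t\,(B_e^t)^{\eta}\big],\qquad B_e^t=\frac{g_e(x^t)}{\lambda_t v_e},
\end{equation}
where the multiplier $\lambda_t>0$ is chosen so that $v^Tx^{t+1}=V$.
\smallskip
\end{minipage}}
\end{center}

This iteration appears in the founding papers of the field \cite{BK,Bendsoe89}. The monograph \cite{BS} suggests $\eta=1/2$, $r=0.8$ and $R=1.2$. The widely used 99-line and 88-line codes \cite{Sigmund,Andreassen} take $\eta=1/2$, $m=0.2$ and no relative limits ($r=0$, $R=\infty$), and they are normally run with $p=3$. Recent accounts list OC as one of the two most popular solvers for topology optimization, and describe it as a heuristic with limited mathematical foundations \cite{Keith,KimSimple}.

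The convex case $p=1$ is fairly well understood. Svanberg \cite{Svanberg94} proved global convergence of the closely related stress ratio method for truss sizing. Without bounds, filter and move limits, Algorithm 1 with $p=1$ is the multiplicative algorithm for A-optimal experimental design \cite{STT}. Yu \cite{Yu} showed that this algorithm is monotone for all $\eta\le1$, gave conditions for convergence to the optimum, and noted that it can oscillate at $\eta=1$; see also \cite{Zhao}.

Much less is known for $p>1$, where the problem is nonconvex. The update has been interpreted as a projected gradient step \cite{Ananiev} and as the minimization of a separable approximation \cite{GE}. For $H=I$, $\bar K=0$ and the particular value $\eta=1/(p+1)$, it amounts to alternating minimization of the complementary energy, a descent scheme familiar from the homogenization method \cite{Allaire,Toader}. Kim \cite{Kim26} recently measured the Jacobian of the iteration on benchmark problems. He found a period-doubling instability at $\eta=2/s_{\max}$, where $s_{\max}$ is an eigenvalue that saturates at $p+1$. This finding is empirical and local. Global guarantees are available for other algorithms, which use inner loops or line searches \cite{Svanberg02,Keith}. To our knowledge, the exponents for which Algorithm 1 itself is globally convergent have not been determined for any $p>1$.

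This paper determines them. Apart from invertibility of $K(x)$, we assume only that positive densities have nonzero sensitivities, which makes the iteration well defined. For $p>1$ and $\eta\le1/p$ we prove that the iterates converge to a KKT point. For every $\eta>1/p$ we construct a plane truss on which the method, without relative move limits, has an attracting cycle. The global threshold $1/p$ thus lies strictly between the alternating minimization value $1/(p+1)$ and the local stability limit $2/(p+1)$. Finally, we show that an explicit relative move limit gives global convergence for each $\eta<2/(p+1)$, and that no move limit does so for $\eta\ge2/(p+1)$. For $p=3$, replacing the square root in the standard update by a cube root is therefore enough to guarantee convergence.

\section{The Convergent Regime}\label{sec:conv}

\subsection{The Basic Setting}

A point $x^*\in X$ is a KKT point of \eqref{eq:problem} if there is a multiplier $\lambda^*$ such that
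\begin{equation}\label{eq:kkt}
g_e(x^*)\le\lambda^*v_e\quad\text{if }x_e^*<1,\qquad\quad g_e(x^*)\ge\lambda^*v_e\quad\text{if }x_e^*>l .
\end{equation}
For $0<r<1$ define
\begin{equation}\label{eq:etabar}
\bar\eta(r):=\log\frac1r\bigg/\log\frac{r^{-p}-1}{p(1-r)} .
\end{equation}
The results of this section hold under the following conditions.

\medskip\noindent{\bf Assumption A.}
\begin{itemize}
\item[A1.] $K(x)$ is positive definite for all $x\in[l,1]^n$.
\item[A2.] $g_e(x)>0$ whenever $x\in X$ and $x_e>0$.
\item[A3.] Either (a) $\eta\le 1/p$ and $\eta<1$, or (b) $r>0$ and $\eta<\bar\eta(r)$.
\end{itemize}
Let us comment on these conditions.
\begin{itemize}
\item A2 says that at least one of the elements influenced by $x_e$ is strained. Without a condition of this kind, the equation for $\lambda_t$ may have no solution. Nothing is required where $x_e=0$, so the value $l=0$ used in \cite{Andreassen} is allowed.
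\item Writing $r=\exp(-2s)$ gives
\[
\frac1{\bar\eta(r)}=\frac{p+1}{2}+\frac1{2s}\log\frac{\sinh ps}{p\sinh s}.
\]
Hence $\bar\eta(r)\le 2/(p+1)$. Moreover, $\bar\eta(r)\to2/(p+1)$ as $r\to1$, and $\bar\eta(r)\to1/p$ as $r\to0$. For $p=3$ we have $\bar\eta(0.8)\approx0.482$.
\item A3 does not involve the mesh, the loads, the filter or the starting point.
\end{itemize}

Under A1 and A2 the algorithm is well defined. Suppose that $x^t\in X$ is positive. Each component of \eqref{eq:update} is continuous and nonincreasing in $\lambda_t$. It is at least $x_e^t$ when $\lambda_t=\min_j g_j(x^t)/v_j$, and at most $x_e^t$ when $\lambda_t=\max_j g_j(x^t)/v_j$. Some $\lambda_t$ between these two values therefore gives volume $V$. By monotonicity, all admissible multipliers produce the same $x^{t+1}$, and this vector is again positive. We always take $\lambda_t$ in the range just described, so the sequence $\{\lambda_t\}$ is bounded.

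We will also use two immediate consequences of \eqref{eq:update}:
\begin{align}
B_e^t\ge b>1&\ \Longrightarrow\ x_e^{t+1}\ge\min\big\{1,\ x_e^t+m,\ \min\{R,b^\eta\}\,x_e^t\big\},\label{eq:up}\\
B_e^t\le b<1&\ \Longrightarrow\ x_e^{t+1}\le\max\big\{l,\ x_e^t-m,\ \max\{r,b^\eta\}\,x_e^t\big\}.\label{eq:down}
\end{align}

\subsection{The Descent Property}

The first step is a separable upper bound for the compliance. It combines the complementary energy principle with Jensen's inequality, used as in De Pierro's construction of separable surrogates \cite{DePierro}.

\begin{lemma}\label{lem:major}
Suppose A1 holds. For all positive $x,y\in[l,1]^n$,
\begin{equation}\label{eq:major}
c(y)\le c(x)+\frac1p\sum_{e}x_e\,g_e(x)\Big[\Big(\frac{y_e}{x_e}\Big)^{-p}-1\Big].
\end{equation}
\end{lemma}

\begin{proof}
Both sides are additive over the load cases, so consider a single load $f$. Let $u=K(x)^{-1}f$, $k_i=(Hx)_i^p$, $\tilde k_i=(Hy)_i^p$ and $W_i=k_i\,u^TK_iu$. Since $f=K(x)u$, completing squares gives, for every vector $w$,
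\begin{align*}
2f^Tw-w^TK(y)w&=2u^T\bar Kw-w^T\bar Kw+\sum_i\big(2k_i\,u^TK_iw-\tilde k_i\,w^TK_iw\big)\\
&\le u^T\bar Ku+\sum_i (k_i/\tilde k_i)W_i .
\end{align*}
The maximum of the left side over $w$ is $c(y)$, while $c(x)=u^T\bar Ku+\sum_iW_i$. Therefore
\begin{equation}\label{eq:compl}
c(y)-c(x)\le\sum_i\big(k_i/\tilde k_i-1\big)W_i .
\end{equation}
The numbers $\pi_{ie}=H_{ie}x_e/(Hx)_i$ are nonnegative and sum to one over $e$. By convexity,
\[
k_i/\tilde k_i=\Big(\sum_e\pi_{ie}\,\frac{y_e}{x_e}\Big)^{-p}\le\sum_e\pi_{ie}\Big(\frac{y_e}{x_e}\Big)^{-p}.
\]
Differentiating $c$ gives $x_eg_e(x)=p\sum_i\pi_{ie}W_i$, and \eqref{eq:major} follows.
\end{proof}

The OC step minimizes the bound \eqref{eq:major} when $\eta=1/(p+1)$, and overshoots the minimizer when $\eta$ is larger. Yu \cite{Yu} observed for $p=1$ that a moderate overshoot does not increase the bound. The next lemma quantifies this for general $p$. It is a scalar inequality, which lets us handle the projections one coordinate at a time. Put $\beta=1/\eta$ and
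\[
\psi(\rho):=\frac{\rho^{\beta}(1-\rho^{-p})}{p}-(\rho-1),\qquad\rho>0 .
\]

\begin{lemma}\label{lem:scalar}
Suppose A3 holds. There is $\kappa>0$, depending only on $p$, $\eta$ and $r$, such that $\psi(\rho)\ge\kappa(\sqrt\rho-1)^2$ for all positive $\rho\ge r$. In case (a) one can take $\kappa=1-\eta$.
\end{lemma}

\begin{proof}
From $\log\sqrt\rho\ge1-1/\sqrt\rho$ we get
\begin{equation}\label{eq:hell}
\rho\log\rho-\rho+1\ge(\sqrt\rho-1)^2 .
\end{equation}

In case (a) we have $\beta\ge p$ and $\beta>1$. For each $\rho>0$, the quantity $(1-\rho^{-s})/s=\int_1^\rho u^{-s-1}du$ is nonincreasing in $s$. Replacing $p$ by $\beta$, and then using $\rho^{\beta-1}-1\ge(\beta-1)\log\rho$, we obtain
\[
\psi(\rho)\ge\eta(\rho^\beta-\rho)-(1-\eta)(\rho-1)\ge(1-\eta)(\rho\log\rho-\rho+1).
\]
The claim follows from \eqref{eq:hell}.

Now suppose that (b) holds and (a) does not. Then $(p+1)/2<\beta<p$, and
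\[
\psi'(\rho)=\frac\beta p\,\rho^{\beta-1}+\Big(1-\frac\beta p\Big)\rho^{\beta-p-1}-1
\]
is a convex function of $\log\rho$. It vanishes at $\rho=1$, where its slope is $\psi''(1)=2\beta-p-1>0$. Thus $\psi'(\rho)\ge\psi''(1)\log\rho$. Integrating and using \eqref{eq:hell} settles the range $\rho\ge1$.

By the same convexity, the set $\{\psi'<0\}$ is an interval with right endpoint $1$. So on $(0,1]$ the function $\psi$ is first nondecreasing and then strictly decreasing to $\psi(1)=0$. The condition $\eta<\bar\eta(r)$ is equivalent to $\psi(r)>0$. Hence $\psi>0$ on $[r,1)$. Since $\psi''(1)>0$, the ratio $\psi(\rho)/(\sqrt\rho-1)^2$ extends to a positive continuous function on $[r,1]$, which has a positive minimum.
\end{proof}

From now on we write $z_e^t:=\sqrt{x_e^t}$. To estimate the decrease of $c$, we estimate that of the Lagrangian $c(x)+\lambda_t(v^Tx-V)$, which agrees with $c$ on $X$.

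\begin{lemma}\label{lem:descent}
Suppose Assumption A holds. Then for all $t$,
\begin{equation}\label{eq:descent}
c(x^t)-c(x^{t+1})\ge\kappa\lambda_t\sum_e v_e\,(z_e^{t+1}-z_e^t)^2 .
\end{equation}
Moreover, $\|x^{t+1}-x^t\|\to0$.
\end{lemma}

\begin{proof}
Let $\rho_e=x_e^{t+1}/x_e^t$, so that $\rho_e\ge r$. Since $x_e^t\in J_e^t$, the ratio $\rho_e$ lies between $1$ and $(B_e^t)^\eta$. Thus $B_e^t\ge\rho_e^\beta$ if $\rho_e>1$, and $B_e^t\le\rho_e^\beta$ if $\rho_e<1$. In all cases $B_e^t(1-\rho_e^{-p})\ge\rho_e^\beta(1-\rho_e^{-p})$. The volume constraint gives $\sum_ev_ex_e^t(\rho_e-1)=0$, so Lemma \ref{lem:major} yields
\[
c(x^t)-c(x^{t+1})\ge\lambda_t\sum_ev_ex_e^t\Big[\frac{B_e^t(1-\rho_e^{-p})}{p}-(\rho_e-1)\Big]\ge\lambda_t\sum_ev_ex_e^t\,\psi(\rho_e).
\]
Lemma \ref{lem:scalar} now gives \eqref{eq:descent}.

Suppose that $x^t\to\bar x$ and $x^{t+1}\to\hat x\ne\bar x$ along a subsequence. Since $c\ge0$, the right side of \eqref{eq:descent} tends to zero, so $\lambda_t\to0$ along this subsequence. The two limits have the same volume, so $\hat x_e<\bar x_e$ for some $e$. Then $g_e(\bar x)>0$ by A2, and $B_e^t\to\infty$ along the subsequence. This forces $x_e^{t+1}\ge x_e^t$ for large $t$ in the subsequence, contradicting $\hat x_e<\bar x_e$.
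\end{proof}

\subsection{The Convergence of the Iterates}

A multiplicative update slows down near $x_e=0$, so its step length does not control the KKT residual in the variables $x$. It does control the residual in the variables $z$. Define
\[
C(z):=c(z_1^2,\dots,z_n^2),\qquad Z:=\Big\{z\in[\sqrt l,1]^n\ \Big|\ \sum_ev_ez_e^2=V\Big\}.
\]
Let $\Phi$ equal $C$ on $Z$ and $+\infty$ elsewhere, and let $\partial\Phi$ denote its limiting subdifferential. Since $p\ge1$, each function $z\mapsto(\sum_eH_{ie}z_e^2)^p$ has a Lipschitz gradient on the box $[\sqrt l,1]^n$. By A1, so does $C$.

\begin{lemma}\label{lem:error}
Suppose Assumption A holds. Let $\bar x$ be a limit point of $\{x^t\}$ with $\bar x\notin\{0,1\}^n$, and let $\bar z_e=\sqrt{\bar x_e}$. There are a neighborhood $U$ of $\bar z$ and constants $\sigma_1,\sigma_2>0$ such that, for all sufficiently large $t$ with $z^t\in U$,
\begin{align}
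\Phi(z^t)-\Phi(z^{t+1})&\ge\sigma_1\|z^{t+1}-z^t\|^2,\label{eq:H1}\\
\dist\big(0,\partial\Phi(z^{t+1})\big)&\le\sigma_2\|z^{t+1}-z^t\|.\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
Pick $j$ with $0<\bar x_j<1$. Choose $U$ so that, for $z\in U\cap Z$, the density $x_j$ stays in a compact subinterval of $(0,1)$ and $g_j(x)\ge g_j(\bar x)/2>0$. If $z^t\in U$ and $B_j^t\ge2$, then \eqref{eq:up} bounds $x_j^{t+1}-x_j^t$ below by a positive constant. By Lemma \ref{lem:descent} this cannot happen for large $t$. Hence $\lambda_t\ge g_j(\bar x)/(4v_j)$ for the indices $t$ under consideration. This proves \eqref{eq:H1}. It also shows that all $B_e^t$ are bounded by a constant $\bar B$ for these $t$.

Let $L_t(z)=C(z)+\lambda_t(\sum_ev_ez_e^2-V)$. The gradients $\nabla L_t$ are Lipschitz on the box, uniformly in $t$. The vector $w=\nabla L_t(z^t)$ has entries
\[
w_e=2\lambda_tv_ez_e^t(1-B_e^t).
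\]
Call an index $e$ \emph{blocked} if $B_e^t\ge1$ and $x_e^{t+1}=1$, or if $B_e^t\le1$ and $x_e^{t+1}=l$. Put $\zeta_e=-w_e$ for blocked $e$ and $\zeta_e=0$ otherwise. Then $\zeta$ belongs to the normal cone of the box at $z^{t+1}$. Since $Z$ lies in the box and $\Phi=L_t$ on $Z$, the vector
\[
\nabla L_t(z^{t+1})+\zeta=\big(\nabla L_t(z^{t+1})-\nabla L_t(z^t)\big)+(w+\zeta)
\]
is a Fr\'echet subgradient of $\Phi$ at $z^{t+1}$.

It remains to bound $|w_e|$ when $e$ is not blocked. For large $t$ the absolute move limit is not attained, by Lemma \ref{lem:descent}. So $\rho_e=x_e^{t+1}/x_e^t$ equals $(B_e^t)^\eta$, $r$ or $R$. Because $0<B_e^t\le\bar B$, in each of these cases $|B_e^t-1|\le\sigma|\sqrt{\rho_e}-1|$, with $\sigma$ depending only on $\bar B$, $\eta$, $r$ and $R$. Hence $|w_e|\le2\sigma\lambda_tv_e|z_e^{t+1}-z_e^t|$, which proves \eqref{eq:H2}.
\end{proof}

We need the Kurdyka--\L ojasiewicz inequality in the following form \cite{BDLS,ABRS}. Let $\Phi$ be proper, lower semicontinuous and definable in an o-minimal structure, and let $\Phi(\bar z)<\infty$. Then there are $\epsilon_0>0$ and a continuous concave function $\varphi$ on $[0,\epsilon_0)$, of class $C^1$ on $(0,\epsilon_0)$, with $\varphi(0)=0$ and $\varphi'>0$, such that
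\begin{equation}\label{eq:KL}
\varphi'\big(\Phi(z)-\Phi(\bar z)\big)\,\dist\big(0,\partial\Phi(z)\big)\ge1
\end{equation}
for all $z$ near $\bar z$ with $0<\Phi(z)-\Phi(\bar z)<\epsilon_0$. Our function $\Phi$ is built from semialgebraic operations and the power $s\mapsto s^p$. It is therefore definable in the real exponential field, which is o-minimal \cite{Wilkie}.

We can now state the first main result.

\begin{theorem}\label{thm:conv}
Suppose Assumption A holds. For every positive $x^0\in X$, the iterates of Algorithm 1 have the following properties.
\begin{enumerate}
\item $c(x^{t+1})<c(x^t)$ unless $x^{t+1}=x^t$.
\item The whole sequence $\{x^t\}$ converges to a point $x^*\in X$.
\item The limit $x^*$ is a KKT point of \eqref{eq:problem}, with a multiplier $\lambda^*>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from \eqref{eq:descent}.

For part 2, suppose first that all limit points lie in $\{0,1\}^n$. Then the sequence is bounded, has finitely many limit points and has vanishing steps, so it converges.

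Otherwise, let $\bar x$ and $\bar z$ be as in Lemma \ref{lem:error}. We use the trapping argument of \cite{ABS}. Write $D_t=\|z^{t+1}-z^t\|$ and $\Delta_t=\Phi(z^t)-\Phi(\bar z)$. Both tend to zero. If some $D_t$ vanishes, the sequence is constant from then on. So assume that all $D_t$, and hence all $\Delta_t$, are positive. Take a ball of radius $2\omega$ around $\bar z$ on which Lemma \ref{lem:error} and \eqref{eq:KL} apply. Choose a large index $t_0$ such that
\[
\|z^{t_0}-\bar z\|<\omega,\qquad D_{t_0-1}+\frac{\sigma_2}{\sigma_1}\varphi(\Delta_{t_0})<\omega .
\]
Then $z^{t_0-1}$ and $z^{t_0}$ lie in the ball. Whenever $t\ge t_0$ and $z^{t-1},z^t$ lie in the ball, the concavity of $\varphi$ and \eqref{eq:H1}--\eqref{eq:KL} give
\[
\varphi(\Delta_t)-\varphi(\Delta_{t+1})\ge\varphi'(\Delta_t)(\Delta_t-\Delta_{t+1})\ge\frac{\sigma_1D_t^2}{\sigma_2D_{t-1}} .
\]
By the arithmetic-geometric mean inequality,
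\[
2D_t\le D_{t-1}+\frac{\sigma_2}{\sigma_1}\big(\varphi(\Delta_t)-\varphi(\Delta_{t+1})\big).
\]
If $z^{t_0},\dots,z^{t_1}$ lie in the ball, summation gives $\sum_{t=t_0}^{t_1}D_t<\omega$, so $z^{t_1+1}$ lies in the ball too. By induction $\sum_{t\ge t_0}D_t\le\omega$, and the sequence converges.

For part 3, let $j$ minimize $g_j(x^*)/v_j$ among the indices with $x_j^*>l$, and let $\lambda^*$ be the minimum. It is positive by A2, and the second condition in \eqref{eq:kkt} holds. Suppose that the first condition fails at an index $e$. Then $x_e^*<1$, and $B_e^t/B_j^t$ converges to a number greater than one.

If $B_j^t\le b$ infinitely often for some $b<1$, passing to the limit in \eqref{eq:down} gives $x_j^*<x_j^*$. Hence $\liminf_tB_j^t\ge1$. Consequently there is $b>1$ with $B_e^t\ge b$ for all large $t$. For large $t$ we also have $x_e^{t+1}<\min\{1,x_e^t+m\}$, so \eqref{eq:up} gives $x_e^{t+1}\ge\min\{R,b^\eta\}\,x_e^t$. The positive sequence $\{x_e^t\}$ then grows geometrically, which is impossible.
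\end{proof}

Since $\lambda^*>0$, the limit is also a KKT point of the problem with the inequality constraint $v^Tx\le V$.

\section{The Cycling Regime}\label{sec:cycle}

For $\eta>1/p$ the function $\psi$ is negative near zero, and the proof above breaks down. In this section we show that the algorithm itself can fail.

Let $T$ denote the map $x^t\mapsto x^{t+1}$. A \emph{cycle} is a periodic orbit of $T$ with period at least two. It is \emph{attracting} if every orbit that starts in some neighborhood of it in $X$ converges to it. A positive KKT point is fixed by $T$, so a cycle contains no KKT point. Throughout this section,
\[
\gamma:=\eta(p+1)-1 .
\]

\subsection{The Two-Bar Problem}

The range $\gamma\ge1$ is elementary. The following example is of the same type as the oscillations noted in \cite{Yu,Kim26}.

\begin{lemma}\label{lem:twobar}
Let $p\ge1$ and $\eta\ge2/(p+1)$. For any $m$, $r$ and $R$, there is an instance satisfying A1 and A2, consisting of two bars in series, on which Algorithm 1 has a cycle. If $\eta>2/(p+1)$, the cycle is attracting.
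\end{lemma}

\begin{proof}
Take $c(x)=x_1^{-p}+x_2^{-p}$, $v=\one$, $l=1/2$ and $V=2-\delta$, where $0<\delta<\min\{1/2,\,m,\,1-r,\,1-1/R\}$. Then $X$ is the segment joining $(1,1-\delta)$ and $(1-\delta,1)$, and both intervals $J_e^t$ contain $[1-\delta,1]$. Before projection, the update of $x_e$ is $(p/\lambda)^\eta x_e^{-\gamma}$.

Suppose that $(x_1/x_2)^\gamma\ge1/(1-\delta)$, and choose $\lambda$ so that the first of the two updates equals $1-\delta$. The second is then at least $1$, so $T(x)=(1-\delta,1)$. The hypothesis holds at $x=(1,1-\delta)$ if $\gamma\ge1$, and in a neighborhood of this point if $\gamma>1$. The same is true with the two bars exchanged.
\end{proof}

\subsection{The Rotating Load Path Problem}\label{sub:rot}

We now assume that $1/p<\eta\le2/(p+1)$, so that $\eta<1$ and $0<\gamma\le1$. For $\gamma<1$ the oscillation above dies out, and a different mechanism is needed.

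We build a structure with $N$ elements and $N$ alternative load paths. At each iteration the thinnest element determines which path is used. That path almost unloads the thickest element, which collapses and becomes the thinnest one at the next iteration. Meanwhile the other elements grow back. It is convenient to describe such a structure through its forces.

\begin{lemma}\label{lem:force}
Let $M_e$, $e\in\mathbb Z_N$, be positive definite $N\times N$ matrices, and let $k(s)=\varepsilon+s^p$ with $\varepsilon>0$. There is a single-load instance with $H=I$, $l=0$ and $K(x)=\sum_ek(x_e)K_e$ whose compliance is
\begin{equation}\label{eq:force}
c(x)=\min_{\one^T\tau=1}\tau^TM(x)\tau,\qquad M(x):=\sum_e\frac{M_e}{k(x_e)} .
\end{equation}
It satisfies A1 and A2. If $\tau(x)$ denotes the minimizer, then
\begin{equation}\label{eq:sens}
g_e(x)=\frac{k'(x_e)}{k(x_e)^2}\;\tau(x)^TM_e\,\tau(x).
\end{equation}
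\end{lemma}

\begin{proof}
Let the displacement space consist of all $u=(u_e)\in(\RR^N)^N$ for which $\sum_eM_eu_e$ is a multiple of $\one$. Define the load functional $f$ by $\sum_eM_eu_e=f(u)\one$, and let $K_e$ represent the quadratic form $u\mapsto u_e^TM_eu_e$. Then A1 holds.

The minimizer in \eqref{eq:force} satisfies $M(x)\tau=c(x)\one$. So $u_e=\tau/k(x_e)$ defines an admissible displacement with $f(u)=c(x)$. For every admissible $w$,
\[
\sum_ek(x_e)\,u_e^TM_ew_e=\tau^T\sum_eM_ew_e=f(w).
\]
Hence $u$ is the equilibrium displacement and $c(x)$ is the compliance. Finally $g_e=k'(x_e)\,u_e^TM_eu_e$, which is \eqref{eq:sens}. It is positive for $x_e>0$ because $\tau\ne0$.
\end{proof}

We next specify the data. Fix $N\ge3$ so large that $a:=(1-\eta)^{N-1}$ satisfies
\begin{equation}\label{eq:N}
\chi:=\Big(p-\frac1\eta\Big)(1-a)-a>0 .
\end{equation}
This is possible precisely because $\eta>1/p$. Fix $\vartheta>0$ so small that
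\begin{equation}\label{eq:nu}
\nu:=1-\frac{2\eta p\,\vartheta}{\gamma(1+\vartheta)}\in(0,1).
\end{equation}
Let $\delta\in(0,1)$ be a small parameter. All limits below are taken as $\delta\to0$, and all indices are taken modulo $N$. Set $\varepsilon=\vartheta\delta^p$, and for $j=0,\dots,N-1$ define
\begin{equation}\label{eq:data}
\xi_j=\delta^{(1-\eta)^j},\qquad k_j=k(\xi_j),\qquad E_j=k_j\,\xi_j^{1-p}\Big(\frac{\xi_{j+1}}{\xi_j}\Big)^{1/\eta},\qquad\Gamma_j=\frac{k_jE_j}{k_0}.
\end{equation}
Let $v=\one$, $V=\sum_j\xi_j$ and $\bar c=\sum_jE_j$.

The densities satisfy $\delta=\xi_0<\dots<\xi_{N-1}=\delta^a$, and $\xi_j/\xi_{j+1}=\xi_j^\eta\to0$ for $j\le N-2$. In particular $E_j=k_j/\xi_j^p$ for $j\le N-2$. Thus
\[
E_0=1+\vartheta,\qquad E_j\to1\quad(1\le j\le N-2),\qquad E_{N-1}\sim\delta^{\,a+(1-a)/\eta}.
\]
It follows that $\Gamma_{N-1}\sim\delta^{-\chi}/(1+\vartheta)$, and so
\begin{equation}\label{eq:limits}
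\bar c\ \text{ is bounded},\qquad\Gamma_j\to\infty\quad\text{for all }j\ne0 .
\end{equation}

For $j\ne0$ put $\alpha_j=k_0/k_j\in(0,1)$ and $b_j=\bar c\,(1-\alpha_{-j})/(1-\alpha_j\alpha_{-j})$. These numbers satisfy
\begin{equation}\label{eq:b}
0<b_j<\bar c,\qquad b_j+\alpha_{-j}b_{-j}=\bar c .
\end{equation}
Let $A$ be the symmetric $N\times N$ matrix with entries
\[
A_{jj}=k_jE_j\quad\text{for all }j,\qquad A_{0j}=A_{j0}=k_0b_j\quad\text{for }j\ne0,
\]
and zeros elsewhere. By taking a Schur complement, we see that $A$ is positive definite whenever
\begin{equation}\label{eq:pd}
\bar c^{\,2}\sum_{j\ne0}\frac1{\Gamma_j}<E_0 .
\end{equation}
By \eqref{eq:limits} this holds for small $\delta$. We apply Lemma \ref{lem:force} to the cyclic shifts of $A$,
\[
(M_e)_{hh'}:=A_{e+h,\;e+h'} .
\]
Let $S$ be the shift $(Sx)_e=x_{e+1}$. Then $M(Sx)_{hh'}=M(x)_{h-1,h'-1}$. Hence $c(Sx)=c(x)$, and $T$ commutes with $S$. We write $\be_h$ for the coordinate vectors of $\RR^N$.

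\begin{lemma}\label{lem:cycle}
Let $r=0$ and $R=\infty$. If \eqref{eq:pd} holds and $\xi_{N-1}-\xi_0<m$, then $\tau(\xi)=\be_0$ and $T(\xi)=S\xi$. Consequently $\xi,S\xi,\dots,S^{N-1}\xi$ is a cycle.
\end{lemma}

\begin{proof}
We have $M(\xi)_{0h}=\sum_eA_{e,e+h}/k_e$. For $h=0$ this equals $\bar c$. For $h\ne0$ only the terms $e=0$ and $e=-h$ are nonzero, and their sum is $b_h+\alpha_{-h}b_{-h}=\bar c$. Therefore
\begin{equation}\label{eq:opt}
M(\xi)\be_0=\bar c\,\one ,
\end{equation}
which shows that $\tau(\xi)=\be_0$. By \eqref{eq:sens} and \eqref{eq:data},
\[
g_e(\xi)=p\,\xi_e^{p-1}E_e/k_e=p\,(\xi_{e+1}/\xi_e)^{1/\eta}.
\]
With $\lambda=p$, the update of $\xi_e$ before projection is $\xi_{e+1}$. These values have total volume $V$, and they lie in the interiors of the projection intervals.
\end{proof}

To prove that the cycle attracts, we show that the load path hardly reacts to small relative changes of the design.

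\begin{lemma}\label{lem:stable}
Let $r=0$ and $R=\infty$. For all sufficiently small $\delta$, the Jacobian of $T^N$ at $\xi$ has spectral radius less than one. In particular, the cycle of Lemma \ref{lem:cycle} is attracting.
\end{lemma}

\begin{proof}
For small $\delta$ the hypotheses of Lemma \ref{lem:cycle} hold. Near $\xi$ the projections are inactive, so
\begin{equation}\label{eq:T}
T(x)_e=V\,\frac{x_e\,g_e(x)^\eta}{\sum_jx_j\,g_j(x)^\eta}.
\end{equation}
This formula defines a smooth map on a neighborhood of $\xi$ in $\RR^N$. The map $\Psi=S^{-1}T$ fixes $\xi$, and $T^N=\Psi^N$. We compute the limit of the Jacobian of $\Psi$ at $\xi$ in the coordinates $\log x_e$. Below, $\partial_e$ denotes the derivative with respect to $\log x_e$ at $\xi$.

\emph{Step 1: the load path.} Write $\tau(x)=\be_0+\sum_{h\ne0}\theta_h(x)(\be_h-\be_0)$, so that $\theta(\xi)=0$. The optimality conditions in \eqref{eq:force} are $(\be_h-\be_0)^TM(x)\tau(x)=0$ for $h\ne0$. Differentiating them and using \eqref{eq:opt} gives
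\begin{equation}\label{eq:lin}
\sum_{h'\ne0}G_{hh'}\,\partial_e\theta_{h'}=\frac{p\,\xi_e^p}{k_e}\cdot\frac{A_{e,e+h}-A_{ee}}{k_e},\qquad G_{hh'}:=M(\xi)_{hh'}-\bar c .
\end{equation}
Both $A_{e,e+h}/k_e$ and $A_{ee}/k_e$ lie in $[0,\bar c]$, so the right side of \eqref{eq:lin} is bounded. Also $M(\xi)\succeq M_0/k_0=A/k_0$. Restricting this inequality to the nonzero indices gives
\[
G\succeq\operatorname{diag}(\Gamma_h)_{h\ne0}-\bar c\,\one\one^T .
\]
By \eqref{eq:limits} we have $\|G^{-1}\|\to0$. Hence $\partial_e\theta_h\to0$ for all $e$ and $h$.

\emph{Step 2: the sensitivities.} For all $j$ and $e$,
\[
\partial_e\log\big(\tau^TM_j\tau\big)=2\sum_{h\ne0}\Big(\frac{A_{j,j+h}}{A_{jj}}-1\Big)\partial_e\theta_h .
\]
The ratio $A_{j,j+h}/A_{jj}$ equals $b_h/E_0$ if $j=0$, equals $b_j/\Gamma_j$ if $j=-h$, and vanishes otherwise. It is therefore bounded, and the derivative tends to zero. By \eqref{eq:sens}, the Jacobian of the functions $\log(x_jg_j^\eta)$ is thus, up to $o(1)$, diagonal with entries
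\[
1+\eta(p-1)-2\eta p\,\frac{\xi_j^p}{k_j}=-\gamma+2\eta p\,\frac{\varepsilon}{k_j}.
\]
These entries converge to $d_0=-\gamma\nu$ for $j=0$, and to $d_j=-\gamma$ for $j\ne0$.

The denominator in \eqref{eq:T} subtracts from each row the average of the rows with weights $\xi_{j+1}/V$. These weights tend to one for $j=N-2$ and to zero otherwise. So the Jacobian of $\Psi$ converges to the matrix $P$ given by
\[
(Py)_{j+1}=d_jy_j-d_{N-2}\,y_{N-2},\qquad j\in\mathbb Z_N .
\]

\emph{Step 3: the spectrum of $P$.} Let $Py=\mu y$ with $\mu\ne0$ and $y\ne0$, and put $w=-\gamma/\mu$. The equation for $j=N-2$ gives $y_{N-1}=0$. The remaining equations are
\[
y_0=-w\,y_{N-2},\qquad y_1=w(\nu y_0-y_{N-2}),\qquad y_{j+1}=w(y_j-y_{N-2})\quad(1\le j\le N-3).
\]
If $y_{N-2}=0$, they give $y=0$. So we may normalize $y_{N-2}=-1$. Solving the recursion then yields
\begin{equation}\label{eq:poly}
1+w+\dots+w^{N-2}+\nu w^{N-1}=0 .
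\end{equation}
Multiplying by $1-w$, we get $(1-\nu)w^{N-1}+\nu w^N=1$. If $|w|\le1$, then \eqref{eq:nu} forces $w^{N-1}=w^N=1$. This means $w=1$, which does not solve \eqref{eq:poly}. Hence $|w|>1$, that is, $|\mu|<\gamma\le1$.

The matrix $P$ does not depend on $\delta$, so the lemma follows from the continuity of the spectral radius.
\end{proof}

The construction also works with the customary parameter values. Take $p=3$, $\eta=1/2$, $m=0.2$, $l=0$ and void stiffness $\varepsilon=10^{-9}$, as in \cite{Andreassen}. Let $N=3$ and $\delta=1/625$. Then $E_0>1.24$, $\bar c<2.25$, $\Gamma_1>10^4$ and $\Gamma_2>20$, so \eqref{eq:pd} holds. Lemma \ref{lem:cycle} gives the exact cycle
\[
\Big(\frac1{625},\frac1{25},\frac15\Big)\ \to\ \Big(\frac1{25},\frac15,\frac1{625}\Big)\ \to\ \Big(\frac15,\frac1{625},\frac1{25}\Big)\ \to\ \Big(\frac1{625},\frac1{25},\frac15\Big),
\]
along which neither the bounds nor the move limit are active.

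\subsection{The Truss Realization}

The element matrices above were chosen algebraically. We now show that the same behavior occurs in a pin-jointed plane truss. Each design variable governs a group of bars, and the remaining bars are passive. As in ground structure models, bars may cross or overlap.

\begin{lemma}\label{lem:truss}
Let $M_e$ and $k$ be as in Lemma \ref{lem:force}. There is a matrix $M'\succeq0$ such that, for every $\Omega>0$, the function
\[
c_\Omega(x)=\min_{\one^T\tau=1}\tau^T\big(M(x)+M'/\Omega\big)\tau
\]
is the compliance of a plane truss under a single load. Its stiffness matrix has the form \eqref{eq:K}, and A1 and A2 hold with $l=0$.
\end{lemma}

\begin{proof}
Write $M_e=\sum_{i=1}^Ns_{ei}s_{ei}^T$ with $s_{ei}\in\RR^N$. A \emph{slider} is a node on the horizontal axis that is supported so as to move only horizontally. For each pair $(e,i)$, connect a slider to a fixed node on its left by a horizontal bar of unit length and stiffness $k(x_e)$. Denote the displacement of this slider by $u_{ei}$. All further bars are passive and have stiffness $\Omega$.

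Consider two distinct nodes on the axis, with horizontal displacements $w_1,w_2$, and a real number $\alpha\ne0,1$. Add a free node at height one and a new slider with displacement $w_3$. Join the free node to all three nodes. Let $X_1,X_2,X_3$ be their abscissas relative to the free node, and let $(q_1,q_2)$ be the displacement of the free node. The three new bars are unstretched exactly when $w_i=q_1-q_2/X_i$ for $i=1,2,3$. Place the new slider so that
\[
\frac1{X_3}=\frac{\alpha}{X_1}+\frac{1-\alpha}{X_2}.
\]
For all but finitely many positions of the free node, this is possible and the new location is unoccupied. Unstretched bars then enforce $w_3=\alpha w_1+(1-\alpha)w_2$. This step adds three degrees of freedom and three bars whose elongations determine them, so it preserves static determinacy.

A fixed node has displacement zero, so repeating this step produces arbitrary multiples and sums. We can therefore build $N$ output sliders whose displacements are $\sum_{e,i}(s_{ei})_h\,u_{ei}$, $h\in\mathbb Z_N$, when the passive bars are unstretched. Finally, add one slider carrying a unit horizontal load, and join it to each output by a horizontal bar.

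Let $\tau_h$ be the horizontal force that the $h$th of these last bars exerts on its output. The rest of the truss is statically determinate. Hence the equilibrated bar forces are linear functions of $\tau$, subject only to $\one^T\tau=1$. By virtual work, bar $(e,i)$ carries the force $s_{ei}^T\tau$. The compliance is the minimum, over equilibrated forces, of the sum of squared bar forces divided by the stiffnesses. The design bars contribute $\tau^TM(x)\tau$ to this sum, and the passive bars contribute $\tau^TM'\tau/\Omega$ for some $M'\succeq0$ independent of $\Omega$.

The truss is rigid and all its bars have positive stiffness, so A1 holds. Formula \eqref{eq:sens} remains valid, so A2 holds as well.
\end{proof}

Combining these lemmas gives the second main result.

\begin{theorem}\label{thm:cycle}
Let $p\ge1$, $\eta>1/p$, $m\in(0,\infty]$, $r=0$ and $R=\infty$. There is a plane truss with a single load, satisfying A1 and A2, on which Algorithm 1 has an attracting cycle. For all starting points in a nonempty open subset of $X$, the iterates do not converge and none of their limit points is a KKT point.
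\end{theorem}

\begin{proof}
For $\eta>2/(p+1)$ use Lemma \ref{lem:twobar}. Otherwise, fix the data of Section \ref{sub:rot} with $\delta$ as in Lemma \ref{lem:stable}. Let $T_\Omega$ be the OC map of the truss in Lemma \ref{lem:truss}. Its groups of design bars have equal total length, so we may keep $v=\one$. Near the cycle, $T_\Omega$ is given by \eqref{eq:T} for large $\Omega$. It depends smoothly on $(x,1/\Omega)$ and equals $T$ at $1/\Omega=0$.

By Lemma \ref{lem:stable} and the implicit function theorem, for large $\Omega$ the map $T_\Omega^N$ has a fixed point near $\xi$ at which its Jacobian has spectral radius less than one. This point lies in $X$. It is not fixed by $T_\Omega$, because $T(\xi)\ne\xi$. Its orbit is the required cycle.
\end{proof}

Theorems \ref{thm:conv} and \ref{thm:cycle} give an exact characterization. Call a parameter choice \emph{globally convergent} if Algorithm 1 converges to a KKT point from every positive $x^0\in X$, on every instance with power $p$ that satisfies A1 and A2.

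\begin{corollary}\label{cor:sharp}
Let $p>1$ and $m\in(0,\infty]$.
\begin{enumerate}
\item Without relative move limits, the OC method is globally convergent if and only if $\eta\le1/p$.
\item There exist relative move limits that make it globally convergent if and only if $\eta<2/(p+1)$. In that case, any $R$ and any $r$ with $\bar\eta(r)>\eta$ suffice.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 follows from Theorem \ref{thm:conv} under A3(a), together with Theorem \ref{thm:cycle}. Part 2 follows from Theorem \ref{thm:conv} under A3(b), the limit $\bar\eta(r)\to2/(p+1)$ as $r\to1$, and Lemma \ref{lem:twobar}.
\end{proof}

\section{Extensions}

Section \ref{sec:conv} uses the power law only through inequality \eqref{eq:major} and the smoothness and definability of the compliance. Other material interpolations can therefore be treated in the same way. Suppose that $(Hx)_i^p$ in \eqref{eq:K} is replaced by $k((Hx)_i)$, where $k$ is increasing and $y\mapsto1/k(y^{-1/p})$ is concave. The tangent inequality for this concave function reads
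\[
\frac{k(s)}{k(\tilde s)}-1\le\frac{s\,k'(s)}{p\,k(s)}\Big[\Big(\frac{\tilde s}{s}\Big)^{-p}-1\Big].
\]
We now have $x_eg_e(x)=\sum_i\pi_{ie}W_i\,s_ik'(s_i)/k(s_i)$ with $s_i=(Hx)_i$. Inserting the tangent inequality into \eqref{eq:compl} and applying Jensen's inequality as before gives \eqref{eq:major} again.

An important example is the RAMP interpolation $k(s)=s/(1+q(1-s))$ with $q\ge0$ \cite{SS}, used with a filter whose rows sum to one. This function is rational and smooth on $[0,1]$, and $1/k(s)=(1+q)/s-q$ is affine in $1/s$. So \eqref{eq:major} holds with $p=1$, and the proof of Theorem \ref{thm:conv} applies. Under A1 and A2, the OC method for RAMP thus converges to a KKT point for every $\eta<1$ and every penalty $q$. In contrast with SIMP, this includes the usual exponent $\eta=1/2$.

A few limits of our results should be noted.
\begin{enumerate}
\item Corollary \ref{cor:sharp} is a worst-case statement over the class \eqref{eq:problem}--\eqref{eq:K}. A particular family of instances, such as uniform grids with a wide filter, may tolerate a larger exponent.
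\item For a fixed $r\in(0,1)$, we have shown only that the threshold lies between $\bar\eta(r)$ and $2/(p+1)$. Similarly, a fixed lower bound $l>0$ acts as a relative move limit, since $x_e^{t+1}/x_e^t\ge l$. One may then replace $r$ by $\max\{r,l\}$ in A3, so the cycles for $\eta$ close to $1/p$ necessarily involve small densities.
\item We do not cover the sensitivity filter of \cite{Sigmund}, which replaces $g$ by a vector field that need not be a gradient, nor Heaviside projections of the filtered density.
\end{enumerate}

\end{document}
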